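\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{quest}{Question}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\SNA}{\operatorname{SNA}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Property $(Z)$ with a fixed constant]{Property $(Z)$ with a fixed constant yields optimal H\"older curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a complete metric space satisfies the inequality of property $(Z)$ for a single $\eps<1$, then any two of its points are joined by a H\"older curve of exponent $\log_2(2-\eps)$. The range of $\eps$, the exponent and the H\"older constant are all optimal. The limiting case $\eps=0$ is the theorem of Avil\'es and Mart\'inez-Cervantes. We also strengthen the Banach space form of their theorem, and thereby answer a question of Choi and Jung and a question of Chiclana, Garc\'ia-Lirola, Mart\'in and Rueda Zoca.
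\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a metric space with at least two points, one of which is a base point $0$. We write $\Lip(M)$ for the Banach space of real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant. The evaluations $\delta_x$ span its canonical predual, the Lipschitz-free space $\mathcal F(M)$. The unit ball $B_{\mathcal F(M)}$ is the closed convex hull of the molecules $m_{xy}=(\delta_x-\delta_y)/d(x,y)$.

The shape of this ball depends on how nearly a third point can be placed between two given ones. The following definition measures this. The symbols $\vee$ and $\wedge$ stand for maximum and minimum.

\begin{defn}
Let $\eps\geq0$. A pair $(x,y)$ of distinct points has property $(Z_\eps)$ if, for each $\eps'>\eps$, some $z\in M\setminus\{x,y\}$ satisfies
\begin{equation}\label{Z}
d(x,z)+d(z,y)\leq d(x,y)+\eps'\,\big(d(x,z)\wedge d(z,y)\big).
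\end{equation}
It has property $(Z^*_\eps)$ if one can take $\eps'=\eps$. The space $M$ has either property when all its pairs of distinct points do.
\end{defn}

Property $(Z_0^*)$ is Menger convexity, and Menger \cite{Men} proved that complete spaces with this property are geodesic. Property $(Z_0)$ is the property $(Z)$ of Ivakhno, Kadets and Werner \cite{IKW}. Its meaning for $\mathcal F(M)$ was found by Garc\'ia-Lirola, Proch\'azka and Rueda Zoca.

\begin{thm}[{\cite[Theorem 5.4]{GPR}}]\label{thmGPR}
For complete $M$, the strongly exposed points of $B_{\mathcal F(M)}$ are exactly the molecules $m_{xy}$ for which $(x,y)$ fails $(Z)$.
\end{thm}

Recall that $M$ is a length space if any $x,y\in M$ are joined by curves of length arbitrarily close to $d(x,y)$. The next result was obtained in \cite{IKW} for compact spaces, and by Avil\'es and Mart\'inez-Cervantes in general.

\begin{thm}[\cite{AMC}]\label{thmAMC}
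Among complete metric spaces, property $(Z)$ characterizes the length spaces.
\end{thm}

Further equivalent conditions have since been found \cite{CHJ,Kaa}, and Theorem~\ref{thmAMC} is an ingredient of the solution of the unique predual problem for $\Lip(M)$ \cite{ACV}. A related local result, which produces denting points, is due to Veeorg \cite{Vee}. To our knowledge, however, the hypothesis of Theorem~\ref{thmAMC} has not been relaxed. The proof in \cite{AMC} uses \eqref{Z} with a constant that tends to zero as the subdivision gets finer, so it leaves the following question open.

\begin{quest}
Does a complete metric space contain curves if \eqref{Z} is available only for one fixed constant? If so, how regular are they?
\end{quest}

We give a complete answer. For $0\leq\eps<1$ put
$$\alpha=\log_2(2-\eps),\qquad p=\frac1\alpha,\qquad
C_\eps=\frac1{1-\eps}\left(\frac{2-\eps^p}{2-2\eps^p}\right)^{1/p}.$$

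\begin{THM}
Let $0\leq\eps<1$, let $M$ be a complete metric space with property $(Z_\eps)$, and let $K>1$. For all $x,y\in M$ there is a curve $\gamma:[0,1]\to M$ from $x$ to $y$ such that, for all $s,t\in[0,1]$,
\begin{align}
d(\gamma(s),\gamma(t))&\leq K\,C_\eps\,d(x,y)\,|s-t|^{\alpha},\label{holder}\\
d(x,\gamma(t))+d(\gamma(t),y)&\leq K\,\frac{d(x,y)}{1-\eps}.\label{ellipse}
\end{align}
If $M$ has property $(Z_\eps^*)$, this holds with $K=1$.

For every $\eps\in[0,1)$, the exponent $\alpha$ and the constants $C_\eps$ and $1/(1-\eps)$ are best possible, even among compact spaces with property $(Z_\eps^*)$. For $\eps=1$ there is a totally disconnected compact space with property $(Z_1^*)$.
\end{THM}

For $\eps=0$ we have $\alpha=C_0=1$, and we recover both Theorem~\ref{thmAMC} and Menger's theorem. Up to a bi-Lipschitz change of metric, the Main Theorem has a converse.

\begin{cor}\label{corchar}
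Let $M$ be complete, $0<\alpha\leq1$ and $\eps=2-2^\alpha$. The following are equivalent:
\begin{enumerate}
\item $M$ has a bi-Lipschitz equivalent metric with property $(Z_\eps)$;
\item there is $C$ such that any $x,y\in M$ are joined by a curve $[0,1]\to M$ whose $\alpha$-H\"older constant is at most $C\,d(x,y)$.
\end{enumerate}
\end{cor}

We also strengthen Theorem~\ref{thmAMC} on the Banach space side. A function $f\in\Lip(M)$ is \emph{non-local} if $\ell(f)<\norm f$, where
$$\ell(f)=\lim_{r\to0}\ \sup\{f(m_{uv}):0<d(u,v)<r\}\qquad(\sup\emptyset=0).$$
Let $\SE(M)$ be the set of functions that strongly expose a point of $B_{\mathcal F(M)}$, and let $\SNA(M)$ be the set of those that attain their norm at a molecule. By Theorem~\ref{thmGPR}, $\SE(M)\subset\SNA(M)$. A complete space fails to be a length space exactly when it carries a non-local function \cite[Proposition 3.4]{GPR}. So Theorem~\ref{thmAMC} says that if a non-local function exists, then $\SE(M)$ is not empty. In fact $\SE(M)$ comes arbitrarily close to every such function.

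\begin{thm}\label{thmSE}
Let $M$ be a complete metric space. Every non-local function belongs to the norm closure of $\SE(M)$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\SNA(M)$ is dense in $\Lip(M)$;
\item the non-local functions are dense in $\Lip(M)$;
\item $\SE(M)$ is dense in $\Lip(M)$.
\end{enumerate}
If they hold, $B_{\mathcal F(M)}$ is the closed convex hull of its strongly exposed points.
\end{thm}

The first assertion was known for compact $M$; see \cite[Section 3]{CGMR} and \cite[Section 2]{CJ}. Choi and Jung asked whether (1) and (3) are equivalent \cite[end of Section 2]{CJ}. That (1) implies the last assertion answers question (Q3) of \cite{CGMR}, which was settled there for boundedly compact spaces.

\section{Preliminaries}

Here we prepare the numerical and order-theoretic tools for the Main Theorem. Fix $0\leq\eps<1$ and put
$$c=1-\eps,\qquad q=\eps^p,\qquad A=\frac{2-q}{2-2q}.$$
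Thus $p\geq1$, $(1+c)^p=2$, $A\geq 1$ and $C_\eps=A^{1/p}/c$. Let $G(s)=(2s)^p/2$ for $s\geq0$ and $G(s)=0$ for $s<0$. The function $G$ is convex and nondecreasing, and
\begin{equation}\label{values}
G\Big(\frac\eps2\Big)=\frac q2,\qquad G\Big(\frac12\Big)=\frac12,\qquad G\Big(\frac{1+c}2\Big)=1.
\end{equation}

The next definition will be our inductive hypothesis. In its application, $S$ is the sum of the $p$-th powers of the steps of a finite sequence lying between two points, $L$ and $R$ are the gaps left at the two ends, and $w$ is roughly the distance between the two points divided by $c$.

\begin{defn}
A quadruple $(w,L,R,S)$ of nonnegative numbers is \emph{admissible} if
\begin{gather}
L+R\leq w,\qquad L\vee R\leq\frac{1+c}2\,w,\label{A1}\\
S+G(R)\leq\frac{G(w-L)}{1-q},\qquad S+G(L)\leq\frac{G(w-R)}{1-q},\label{A2}\\
S+G(L)+G(R)\leq Aw^p.\label{A3}
\end{gather}
\end{defn}

\begin{lem}\label{lemone}
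If $L\vee R\geq w/2$, then \eqref{A3} follows from \eqref{A1} and \eqref{A2}. Every quadruple $(w,L,R,0)$ that satisfies \eqref{A1} is admissible.
\end{lem}

\begin{proof}
Suppose that $w/2\leq L\leq(1+c)w/2$. By \eqref{A2}, the left side of \eqref{A3} is at most $G(L)+G(w-L)/(1-q)$. This expression is convex in $L$. By \eqref{values}, its values at the two ends of the interval are
$$\Big(\frac12+\frac1{2(1-q)}\Big)w^p\qquad\text{and}\qquad\Big(1+\frac q{2(1-q)}\Big)w^p,$$
and both equal $Aw^p$. The case $R\geq w/2$ is symmetric.

If $S=0$, then \eqref{A2} follows from $L+R\leq w$. It remains to check \eqref{A3} when $L\vee R\leq w/2$, and then $G(L)+G(R)\leq w^p$.
\end{proof}

\begin{lem}\label{lemextend}
Let $(w,L,R,S)$ be admissible and $h,k\geq0$. If $w',L',R'\geq0$ satisfy
$$w'\geq w+h+k,\quad L'\leq L+h,\quad R'\leq R+k,\quad L'\vee R'\leq\frac{1+c}2\,w',$$
then $(w',L',R',S)$ is admissible.
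\end{lem}

\begin{proof}
Condition \eqref{A1} is clear. Since $R\leq w-L$, convexity gives $G(R+k)-G(R)\leq G(w-L+k)-G(w-L)$. Hence
$$S+G(R')\leq S+G(R+k)\leq\frac{G(w-L+k)}{1-q}\leq\frac{G(w'-L')}{1-q}.$$
The other half of \eqref{A2} is symmetric.

For \eqref{A3} we may assume that $L'\vee R'\leq w'/2$, by Lemma~\ref{lemone}. Then
$$G(L')-G(L)\leq G(L')-G(L'-h)\leq G(w'/2)-G(w'/2-h),$$
and likewise for $R'$, $R$ and $k$. Adding and using convexity once more,
$$G(L')+G(R')-G(L)-G(R)\leq2G\Big(\frac{w'}2\Big)-2G\Big(\frac{w'-h-k}2\Big)\leq(w')^p-w^p.$$
Since $A\geq1$, this proves \eqref{A3}.
\end{proof}

\begin{lem}\label{lemmerge}
Let $(w_1,L_1,R_1,S_1)$ and $(w_2,L_2,R_2,S_2)$ be admissible. If
$$w\geq(w_1+cw_2)\vee(cw_1+w_2),\qquad0\leq S\leq S_1+S_2+(R_1+L_2)^p,$$
then $(w,L_1,R_2,S)$ is admissible.
\end{lem}

\begin{proof}
We have $w_1\vee w_2\leq w$ and $L_1+R_2\leq(1+c)(w_1+w_2)/2\leq w$, which gives \eqref{A1}. By convexity,
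\begin{equation}\label{junction}
S\leq S_1+G(R_1)+S_2+G(L_2).
\end{equation}
The point $(w_1,w_2)$ lies in the convex hull of
\begin{equation}\label{vertices}
(0,0),\qquad(w,0),\qquad(0,w),\qquad\Big(\frac w{1+c},\frac w{1+c}\Big).
\end{equation}
The convex function $w_1^p+w_2^p$ is at most $w^p$ at these four points. So \eqref{junction} gives $S+G(L_1)+G(R_2)\leq A(w_1^p+w_2^p)\leq Aw^p$, which is \eqref{A3}.

By symmetry, only the first half of \eqref{A2} remains. From \eqref{junction},
$$S+G(R_2)\leq\frac{G(w_1-L_1)}{1-q}+Aw_2^p.$$
It therefore suffices to show that
$$(1-q/2)\,w_2^p\leq G(w-L_1)-G(w_1-L_1).$$
The right side is nonincreasing in $L_1$, so we may take $L_1=(1+c)w_1/2$. The inequality then becomes
$$\big(qw_1^p+(2-q)w_2^p\big)^{1/p}+(1+c)w_1\leq2w.$$
Its left side is convex in $(w_1,w_2)$. At the points \eqref{vertices} it takes the values $0$, $2w$, $(2-q)^{1/p}w$ and $2w$, none of which exceeds $2w$.
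\end{proof}

The next lemma removes the difference between $(Z_\eps)$ and $(Z_\eps^*)$ by a small convex distortion of the distance.

\begin{lem}\label{lemsplit}
Suppose that $M$ has $(Z_\eps)$ and $\eta>0$, or that $M$ has $(Z^*_\eps)$ and $\eta=0$. Put $w(u,v)=\big(d(u,v)+\eta\,d(u,v)^2\big)/c$. For all $u\neq v$ there is $z\notin\{u,v\}$ such that
\begin{equation}\label{split}
\big(w(u,z)+c\,w(z,v)\big)\vee\big(c\,w(u,z)+w(z,v)\big)\leq w(u,v).
\end{equation}
\end{lem}

\begin{proof}
Let $D=d(u,v)$ and $\varphi(s)=s+\eta s^2$. If $\eta>0$, choose $c'\in(c/2,c)$ with $c-c'\leq\eta(2c'-c)D/2$. If $\eta=0$, let $c'=c$. Take $z$ as in \eqref{Z} for the pair $(u,v)$ and $\eps'=1-c'$, and let $a\leq b$ be its distances to the two points. Then $b+c'a\leq D\leq 2b$, so
\begin{align*}
\varphi(D)-\varphi(b)-c\varphi(a)&\geq a\big(c'-c+\eta(2c'b-ca)\big)\\
&\geq a\big(c'-c+\eta(2c'-c)D/2\big)\geq0.
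\end{align*}
Finally, $\varphi(a)+c\varphi(b)\leq\varphi(b)+c\varphi(a)$.
\end{proof}

Let $2^{<\omega_1}$ be the tree of $\{0,1\}$-valued sequences of countable ordinal length. Let $\Lambda=2^{\omega_1}$ be its set of branches, with the lexicographic order $\prec$ and the order topology. Every nonempty subset of $\Lambda$ has a supremum and an infimum (see \cite[Section 2]{AMC}), and these lie in its closure. We denote concatenation by juxtaposition, and write $\bar0$ and $\bar1$ for constant tails of length $\omega_1$. If $a\prec b$ have longest common initial segment $t$, then $a\preceq t0\bar1\prec t1\bar0\preceq b$. Hence the pairs of consecutive elements of $\Lambda$ are exactly the pairs $t0\bar1\prec t1\bar0$.

\section{The Main Theorem}

The idea of subdividing along $2^{<\omega_1}$ and ordering the pieces lexicographically comes from \cite{AMC}. The total length of the pieces, which is the quantity controlled there, may be unbounded when $\eps>0$. We control the $p$-variation instead. The relation $\sqsubseteq$ below is of the kind used in Ekeland's principle \cite{Eke} and in the proof of Menger's theorem through Caristi's theorem \cite{GK}. The last step is the classical parametrization by $p$-variation \cite{FV}.

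\begin{proof}[Proof of the Main Theorem: existence of the curve]
Fix $x\neq y$. Let $\eta=(K-1)/d(x,y)$ and let $w$ be as in Lemma~\ref{lemsplit}. Then $w(x,y)=Kd(x,y)/c$, and $d\leq cw$ on $M\times M$. Write
$$(u',v')\sqsubseteq(u,v)\quad\text{if}\quad d(u,u')+w(u',v')+d(v',v)\leq w(u,v).$$
This relation is reflexive, transitive and closed. Since $d\leq cw$, inequality \eqref{split} implies $(u,z)\sqsubseteq(u,v)$ and $(z,v)\sqsubseteq(u,v)$.

We define pairs $\pi_t=(x_t,y_t)$ for $t\in2^{<\omega_1}$, in such a way that $\pi_t\sqsubseteq\pi_s$ whenever $t$ extends $s$. Let $\pi_\emptyset=(x,y)$.
\begin{itemize}
\item Given $\pi_t$, take $z_t$ from Lemma~\ref{lemsplit} if $x_t\neq y_t$, and $z_t=x_t$ otherwise. In both cases \eqref{split} holds. Put $\pi_{t0}=(x_t,z_t)$ and $\pi_{t1}=(z_t,y_t)$.
\item Let $t$ have limit length $\lambda$. For $\beta<\beta'<\lambda$ we have
\begin{equation}\label{cauchy}
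d(x_{t|\beta},x_{t|\beta'})+d(y_{t|\beta},y_{t|\beta'})\leq w(\pi_{t|\beta})-w(\pi_{t|\beta'}).
\end{equation}
The numbers $w(\pi_{t|\beta})$ are nonnegative and nonincreasing, so the net $(\pi_{t|\beta})_{\beta<\lambda}$ is Cauchy. Let $\pi_t$ be its limit. Since $\sqsubseteq$ is closed, $\pi_t\sqsubseteq\pi_{t|\beta}$ for all $\beta<\lambda$.
\end{itemize}

Let $b\in\Lambda$. By \eqref{split}, $w(\pi_{b|\beta})$ decreases strictly at each successor step for as long as it is positive. A strictly decreasing transfinite sequence of reals is countable. So from some countable ordinal on, $\pi_{b|\beta}$ is a constant pair of the form $(\Gamma(b),\Gamma(b))$. This defines a map $\Gamma:\Lambda\to M$.

If $b$ extends $t$, then $(\Gamma(b),\Gamma(b))\sqsubseteq\pi_t$, that is,
\begin{equation}\label{inside}
d(x_t,\Gamma(b))+d(\Gamma(b),y_t)\leq w(\pi_t).
\end{equation}
The two summands differ by at most $d(x_t,y_t)\leq c\,w(\pi_t)$. Therefore
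\begin{equation}\label{inside2}
d(x_t,\Gamma(b))\vee d(\Gamma(b),y_t)\leq\frac{1+c}2\,w(\pi_t).
\end{equation}
By construction, $\Gamma(t\bar0)=x_t$ and $\Gamma(t\bar1)=y_t$. In particular $\Gamma(\bar0)=x$, $\Gamma(\bar1)=y$ and $\Gamma(t0\bar1)=z_t=\Gamma(t1\bar0)$. So consecutive elements of $\Lambda$ have the same image.

\medskip
\emph{Claim 1: $\Gamma$ is continuous.}

By symmetry it is enough to prove continuity from the left at $b\in\Lambda$. Let $J=\{\beta:b(\beta)=1\}$. If $J$ is empty or has a maximum, then $b$ is the least element or has an immediate predecessor, and there is nothing to prove.

Otherwise $\lambda=\sup J\leq\omega_1$ is a limit ordinal, and $b$ vanishes from $\lambda$ on. Hence $\Gamma(b)=\lim_{\beta\to\lambda}x_{b|\beta}$. Write $w_\beta=w(\pi_{b|\beta})$ and $w_*=\inf_{\beta<\lambda}w_\beta$. Fix $\beta_0\in J$ and suppose that $(b|\beta_0)0\bar1\prec a\prec b$. Then $a$ and $b$ first differ at some $\beta\in J$ with $\beta\geq\beta_0$. With $t=b|\beta$, the branch $a$ extends $t0$ and the branch $b$ extends $t1$. By \eqref{inside} and \eqref{split},
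$$d(x_t,\Gamma(a))\leq w(x_t,z_t)\leq\frac{w_\beta-w_{\beta+1}}c,$$
while \eqref{cauchy} gives $d(x_t,\Gamma(b))\leq w_\beta-w_*$. Thus
$$d(\Gamma(a),\Gamma(b))\leq(1+1/c)(w_{\beta_0}-w_*),$$
which tends to $0$ as $\beta_0$ tends to $\lambda$ in $J$.

\medskip
\emph{Claim 2: If $b_1\prec\dots\prec b_n$ extend $t$ and $P_i=\Gamma(b_i)$, then the quadruple
$$\Big(w(\pi_t),\ d(x_t,P_1),\ d(P_n,y_t),\ \sum_{i=1}^{n-1}d(P_i,P_{i+1})^p\Big)$$
is admissible.}

We use induction on $n$, for all $t$ at once. The case $n=1$ follows from \eqref{inside}, \eqref{inside2} and Lemma~\ref{lemone}.

Let $n\geq2$ and let $s$ be the longest common initial segment of the $b_i$. There is $1\leq m<n$ such that $b_1,\dots,b_m$ extend $s0$ and the others extend $s1$. The inductive hypothesis applies to these two groups, at the nodes $s0$ and $s1$. We have \eqref{split} at $s$, and
$$d(P_m,P_{m+1})\leq d(P_m,z_s)+d(z_s,P_{m+1}).$$
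So Lemma~\ref{lemmerge} gives the claim with $s$ in place of $t$. Now $s$ extends $t$, so $\pi_s\sqsubseteq\pi_t$. In view of \eqref{inside2}, Lemma~\ref{lemextend} applies with $h=d(x_t,x_s)$ and $k=d(y_s,y_t)$, and gives the claim for $t$.

\medskip
It remains to parametrize $\Gamma$. For $b\in\Lambda$ let
$$\nu(b)=\sup\Big\{\sum_{i=1}^{n-1}d(\Gamma(b_i),\Gamma(b_{i+1}))^p:\ b_1\prec\dots\prec b_n\preceq b\Big\}.$$
Then $\nu(\bar0)=0$. By Claim 2 and \eqref{A3},
$$\nu\leq T:=A\,w(x,y)^p=\big(KC_\eps d(x,y)\big)^p.$$
Moreover,
\begin{equation}\label{control}
d(\Gamma(a),\Gamma(b))^p\leq\nu(b)-\nu(a)\qquad\text{whenever }a\preceq b.
\end{equation}
For $s\in[0,1]$ put $a_s=\sup\{b:\nu(b)\leq sT\}$ and $\gamma(s)=\Gamma(a_s)$. Then $\gamma(1)=y$. Also $\gamma(0)=x$, because $\Gamma$ is continuous and equals $x$ wherever $\nu=0$. Inequality \eqref{ellipse} is \eqref{inside} at the root.

Let $s<s'$ and $I=\{b:sT<\nu(b)\leq s'T\}$. If $I$ is empty, then $a_s=a_{s'}$. Otherwise $a_{s'}=\sup I$, while $a_s$ and $\inf I$ are equal or consecutive. By Claim 1, both $\gamma(s)$ and $\gamma(s')$ then lie in the closure of $\Gamma(I)$. By \eqref{control}, this set has diameter at most $(T(s'-s))^{1/p}$. This proves \eqref{holder}.
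\end{proof}

\begin{proof}[Proof of the Main Theorem: optimality]
In the Cantor set with its usual ultrametric, every $z\neq x$ close enough to $x$ satisfies $d(z,y)=d(x,y)$. So this space has $(Z_1^*)$.

The interval $[0,1]$ with the metric $|s-t|^\alpha$ has $(Z^*_\eps)$, as one sees by taking for $z$ the arithmetic mean of $x$ and $y$. A curve in it with H\"older exponent larger than $\alpha$ is a real function with H\"older exponent larger than $1$, and so is constant. Thus $\alpha$ is optimal.

Both constants equal $1$ when $\eps=0$ and clearly cannot be lowered, so let $0<\eps<1$. By a \emph{$Z$-arc} we mean an oriented metric space that is homeomorphic to $[0,1]$ and has $(Z^*_\eps)$. Real segments are $Z$-arcs, and so are rescaled or reversed $Z$-arcs. The \emph{chord} of an arc $X$ is the distance between its endpoints. Its \emph{variation} $\Var(X)$ is the supremum of $\sum d(P_i,P_{i+1})^p$ over finite increasing sequences in $X$. Put
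$$V=\sup\{\Var(X):X\text{ is a $Z$-arc with chord }1\}.$$
A curve $[0,1]\to X$ from the initial point to the final point visits all the points of $X$, and the first visits occur in increasing order. Its $\alpha$-H\"older constant is therefore at least $\Var(X)^{1/p}$. Hence $V\leq C_\eps^p<\infty$ by the first part of the proof, and the optimality of $C_\eps$ amounts to $V\geq C_\eps^p$.

We build examples with one gluing operation. Let $X_1$ be a $Z$-arc from $x$ to $z$ with chord $a$, and let $X_2$ be a $Z$-arc from $z$ to $y$ with chord $b$, having only $z$ in common. Join them at $z$, add a shortcut of length
$$D=(a\vee b)+c\,(a\wedge b)$$
between $x$ and $y$, and give the set $X_1\cup X_2$ the shortest route metric. Call the result $X_1*X_2$. Since $a\vee b\leq D\leq a+b$, the metrics of $X_1$ and $X_2$ are unchanged and $d(x,y)=D$. For $P\in X_1$ and $Q\in X_2$,
\begin{equation}\label{glue}
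d(P,Q)=\big(d(P,z)+d(z,Q)\big)\wedge\big(d(P,x)+D+d(y,Q)\big).
\end{equation}
The shortcut does not affect distances smaller than $D$, so $X_1*X_2$ is an arc.

It is also a $Z$-arc. Pairs inside one $X_i$ inherit $(Z^*_\eps)$, and the pair $(x,y)$ has it thanks to $z$. For any other pair $(P,Q)$, formula \eqref{glue} shows that one of $x,y,z$ is different from $P$ and $Q$ and satisfies \eqref{Z} with $\eps'=0$.

Fix a $Z$-arc $X$ with chord $1$, and put
$$\tau=\frac\eps{1+c},\qquad\rho_n=\sum_{j=1}^n\tau^j,\qquad\sigma_n=\Var(X)\sum_{j=1}^n\tau^{jp}.$$

\emph{Claim 3: For each $n\geq0$ there are a $Z$-arc $E_n$ with chord $1$ and a point $P\in E_n$ at distance $1+\rho_n$ from the initial point and $\rho_n$ from the final point, such that the subarc after $P$ has variation at least $\sigma_n$.}

Take $E_0=[0,1]$ and $P=1$. Given $E_n$, the arc $E_n*X$ has chord $1+c$. By \eqref{glue}, $P$ is at distance $1+\rho_n$ from both of its endpoints. Now use $*$ to attach on the left, one after another, finitely many segments of length at most $1$ and of total length $1/\tau$. When a total length $h$ has been attached, the chord is $1+c+ch$. The distances from $P$ to the initial and final points are then $1+\rho_n+h$ and $1+\rho_n$. This follows inductively from \eqref{glue}, because $h\leq1+c+ch$ for $h\leq1/\tau$.

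At the end the chord is $1/\tau$. Multiply the metric by $\tau$ to obtain $E_{n+1}$. The claim follows, since $\rho_{n+1}=\tau(1+\rho_n)$ and $\sigma_{n+1}=\tau^p(\sigma_n+\Var(X))$.

\medskip
Every curve joining the endpoints of $E_n$ passes through $P$, and $1+2\rho_n$ tends to $(1+\tau)/(1-\tau)=1/c$. So the constant in \eqref{ellipse} is optimal.

Now fix $n$ and let $L=1+\rho_n$. Let $F_1=E_n*E_n'$, where $E_n'$ is a reversed copy of $E_n$, and let $F_{k+1}$ be obtained by applying $*$ to two copies of $F_k$. The chord of $F_k$ is $(1+c)^k$.

\medskip
\emph{Claim 4: $F_k$ contains points $P_k\leq Q_k$, each at distance at least $L$ from both endpoints, such that the subarc between them has variation at least $2^k\sigma_n+(2^{k-1}-1)(2L)^p$.}

For $k=1$ take the two copies of $P$ and use \eqref{glue}. In $F_{k+1}$ take $P_k$ from the first copy and $Q_k$ from the second. By \eqref{glue}, they are at distance at least $L$ from the new endpoints. The same formula shows that the first copy of $Q_k$ is at distance at least $2L$ from the second copy of $P_k$. So the variation is at least twice the previous one plus $(2L)^p$, which proves the claim.

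\medskip
Rescaling $F_k$ to have chord $1$ divides its variation by $(1+c)^{kp}=2^k$. Letting $k\to\infty$, we get $V\geq\sigma_n+(2L)^p/2$. As $n\to\infty$, $2L$ tends to $(1+c)/c$, and $\sigma_n$ tends to $\Var(X)\,q/(2-q)$ because $\tau^p=q/2$. Taking the supremum over $X$,
$$V\geq\frac q{2-q}\,V+\frac1{c^p}.$$
Since $V$ is finite, this gives $V\geq A/c^p=C_\eps^p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corchar}]
The Main Theorem shows that (1) implies (2). Assume (2), and let $\rho(x,y)$ be the infimum of the $\alpha$-H\"older constants of the curves $[0,1]\to M$ from $x$ to $y$. This is the usual $p$-variation distance (see, for instance, \cite{MPS}), and $d\leq\rho\leq Cd$.

To check the triangle inequality, take two consecutive curves with constants $H_1,H_2>0$. Let $H=H_1+H_2$ and $\lambda_i=H_i/H$, and run through the curves in times $\lambda_1$ and $\lambda_2$. The result has constant at most $H$, since by concavity
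$$H_1(s/\lambda_1)^\alpha+H_2(t/\lambda_2)^\alpha\leq H(s+t)^\alpha\qquad(s,t\geq0).$$

Finally, let $x\neq y$ and $\eps<\eps'<1$. Since $2-\eps'<2^\alpha$, some curve $\gamma$ from $x$ to $y$ has constant $H\leq2^\alpha\rho(x,y)/(2-\eps')$. The point $z=\gamma(1/2)$ satisfies
$$\rho(x,z)\vee\rho(z,y)\leq2^{-\alpha}H\leq\frac{\rho(x,y)}{2-\eps'}.$$
So $z\notin\{x,y\}$, and \eqref{Z} holds for $\rho$.
\end{proof}

\section{Strongly exposing functions}

This section is devoted to Theorem~\ref{thmSE} and does not depend on the two previous ones. We identify Lipschitz functions that differ by a constant. Since $\ell$ is a seminorm dominated by the norm, the non-local functions form an open set.

We use Ekeland's principle \cite{Eke} in the following form. Let $F$ be a continuous function, bounded above, on a complete metric space $(E,D)$. Let $\delta,\lambda>0$ and $F(e_0)\geq\sup F-\delta$. Then there is $e\in E$ with $F(e)\geq F(e_0)$ and $D(e,e_0)\leq\delta/\lambda$, such that $F(e')\leq F(e)+\lambda D(e,e')$ for all $e'\in E$.

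\begin{lem}\label{lemnonlocal}
If $M$ is complete, every non-local $f$ lies in the closure of $\SE(M)$.
\end{lem}

\begin{proof}
We may assume that $\norm f=1$. We first make sure that very distant pairs are far from norming. Given a small $t>0$, choose $a\neq b$ with $f(m_{ab})>1-t/2$, and let $k=d(\cdot,b)\wedge d(a,b)$. Then $f+tk$ is non-local and has norm larger than $1+t/2$, whereas $(f+tk)(m_{uv})\leq1+t/2$ if $d(u,v)\geq2d(a,b)$. Replacing $f$ by the normalization of $f+tk$, we may assume that, for small $\theta>0$, the function $d$ is bounded and bounded away from zero on
$$E_\theta=\{(u,v):u\neq v,\ f(m_{uv})\geq1-\theta\}.$$
As $\theta$ decreases to $0$, $\inf_{E_\theta}d$ increases to a finite positive limit. Multiplying $d$ and $f$ by the same factor, we may assume that this limit is $10$.

Fix $\theta$ such that $d\geq9$ on $E_\theta$. Then $E_\theta$ is closed in $M\times M$, so it is complete for the metric
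$$D\big((u,v),(u',v')\big)=\big(d(u,u')+d(v,v')\big)\wedge1.$$
Let $0<t<\theta/3$ and choose $(x_0,y_0)\in E_{t/80}$ with $d(x_0,y_0)\leq21/2$. Apply Ekeland's principle on $E_\theta$ with $\delta=t/80$ and $\lambda=t/40$. We obtain $(x,y)\in E_{t/80}$ such that $r:=d(x,y)\in[9,11]$ and
\begin{equation}\label{ekeland}
f(m_{uv})\leq f(m_{xy})+\frac t{40}\,\Delta\qquad\text{for }(u,v)\in E_\theta,
\end{equation}
where $\Delta=D((u,v),(x,y))$.

Consider $\psi=(1-d(\cdot,x))^+-(1-d(\cdot,y))^+$. We have $\norm\psi\leq2$, $\psi(m_{xy})=2/r$ and $\psi(u)-\psi(v)\leq2-\Delta$. Let $(u,v)\in E_\theta$. If $\Delta=1$, then $\psi(m_{uv})\leq1/9\leq2/r-1/20$. If $\Delta<1$, then
$$\psi(m_{uv})\leq\frac{2-\Delta}{r-\Delta}=\frac2r-\frac{(r-2)\Delta}{r(r-\Delta)}\leq\frac2r-\frac\Delta{20}.$$
Together with \eqref{ekeland}, this shows that $g=f+t\psi$ satisfies
$$g(m_{uv})\leq g(m_{xy})-\frac t{40}\,\Delta\qquad\text{for }(u,v)\in E_\theta.$$
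For the remaining pairs, $g(m_{uv})\leq1-\theta+2t<1-t$, while $g(m_{xy})\geq1-t/80$.

Thus $\norm g=g(m_{xy})$, and every sequence of molecules along which $g$ tends to $\norm g$ converges to $m_{xy}$. In a convex combination of molecules at which $g$ exceeds $\norm g-\kappa^2$, the molecules at which $g\leq\norm g-\kappa$ have total weight less than $\kappa$. Since convex combinations of molecules are dense in $B_{\mathcal F(M)}$, it follows that $g$ strongly exposes $m_{xy}$. Finally, $\norm{g-f}\leq2t$.
\end{proof}

In the next proof, composing with a function that is flattened on a dense open set is a device from \cite{KMS,CCGMR}. Chains with small steps are used to construct Lipschitz functions in a similar way in \cite{Delta}.

\begin{lem}\label{lemopen}
Every nonempty open subset $O$ of $\Lip(M)$ that is contained in the closure of $\SNA(M)$ contains a non-local function.
\end{lem}

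\begin{proof}
After rescaling $O$, we may assume that it contains the open ball of radius $2\eta$ around some $f$ with $\norm f=1$, where $0<\eta<1$. For a dense open set $U\subset\Real$ define
$$h_0(u)=\int_0^{f(u)}\big(1-\eta\chi_U(s)\big)\,ds.$$
Then $\norm{h_0-f}\leq\eta$. Testing on one almost norming molecule of $f$, we see that $\norm{h_0}>1-\eta/4$ if $U$ has small enough measure. Fix such a $U$.

Choose $h\in\SNA(M)$ with $\norm{h-h_0}<\eta/4$. Then $h\in O$, and there are $x\neq y$ with
$$N:=\norm h=h(m_{xy})>1-\eta/2.$$
In particular $h_0(m_{xy})>0$, so $f(y)<f(x)$. Choose $a\in\Real$ and $r>0$ such that $[a-r,a+2r]\subset U\cap(f(y),f(x))$.

Call a finite sequence $u_0,\dots,u_n$ a \emph{chain} if all its steps $d_i=d(u_{i-1},u_i)$ are smaller than $r$, and call $\sum d_i$ its length. Take a chain from $y$ to $x$, and consider the indices $i$ for which the closed interval with ends $f(u_{i-1})$ and $f(u_i)$ meets $[a,a+r]$. These intervals cover $[a,a+r]$, so the corresponding $d_i$ add up to at least $r$. They are also contained in $U$, so for these indices
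$$h(u_i)-h(u_{i-1})\leq(1-\eta+\eta/4)\,d_i\leq(N-\eta/4)\,d_i.$$
Summing over all the steps gives $Nd(x,y)\leq N\sum d_i-\eta r/4$. Hence every chain from $y$ to $x$ has length at least $T:=d(x,y)+\eta r/(4N)$.

Let $k(u)$ be the minimum of $T$ and the infimum of the lengths of the chains from $y$ to $u$, with $\inf\emptyset=\infty$. Then $|k(u)-k(v)|\leq d(u,v)$ whenever $d(u,v)<r$. Since $k$ is bounded, it is Lipschitz. Also $\ell(k)\leq1<T/d(x,y)=k(m_{xy})$. For every $t>0$,
$$\ell(h+tk)\leq N+t<(h+tk)(m_{xy}).$$
So $h+tk$ is non-local, and it belongs to $O$ when $t$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSE}]
Lemma~\ref{lemnonlocal} is the first assertion, and it shows that (2) implies (3). By Lemma~\ref{lemopen}, (1) implies (2). Since $\SE(M)\subset\SNA(M)$, (3) implies (1).

If (3) holds, then $\norm f$ is the supremum of $f$ over the strongly exposed points of $B_{\mathcal F(M)}$ for a dense set of functions $f$, and hence for all $f$. The last assertion follows from the Hahn--Banach theorem.
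\end{proof}

\begin{thebibliography}{99}

\bibitem{Delta} T.~A. Abrahamsen, R.~J. Aliaga, V. Lima, A. Martiny, Y. Perreau, A. Proch\'azka and T. Veeorg, \emph{Delta-points and their implications for the geometry of Banach spaces}, J. London Math. Soc. 109 (2024).

\bibitem{ACV} R.~J. Aliaga, M. C\'uth and F. Vico, \emph{Lipschitz-free spaces are strongly unique preduals}, arXiv:2609.24392.

\bibitem{AMC} A. Avil\'es and G. Mart\'inez-Cervantes, \emph{Complete metric spaces with property $(Z)$ are length spaces}, J. Math. Anal. Appl. 473 (2019); arXiv:1808.00715.

\bibitem{CCGMR} B. Cascales, R. Chiclana, L. Garc\'ia-Lirola, M. Mart\'in and A. Rueda Zoca, \emph{On strongly norm attaining Lipschitz maps}, J. Funct. Anal. 277 (2019); arXiv:1807.03363.

\bibitem{CGMR} R. Chiclana, L. Garc\'ia-Lirola, M. Mart\'in and A. Rueda Zoca, \emph{Examples and applications of the density of strongly norm attaining Lipschitz maps}, Rev. Mat. Iberoam. 37 (2021); arXiv:1907.07698.

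\bibitem{CHJ} G. Choi, M. Han and M. Jung, \emph{The numerical index with respect to a Lipschitz map}, arXiv:2611.20406.

\bibitem{CJ} G. Choi and M. Jung, \emph{On absolute strong exposure for Lipschitz maps}, arXiv:2607.08367.

\bibitem{Eke} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem{GPR} L. Garc\'ia-Lirola, A. Proch\'azka and A. Rueda Zoca, \emph{A characterisation of the Daugavet property in spaces of Lipschitz functions}, J. Math. Anal. Appl. 464 (2018), 473--492.

\bibitem{GK} K. Goebel and W.~A. Kirk, \emph{Topics in metric fixed point theory}, Cambridge University Press, 1990.

\bibitem{IKW} Y. Ivakhno, V. Kadets and D. Werner, \emph{The Daugavet property for spaces of Lipschitz functions}, Math. Scand. 101 (2007), 261--279.

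\bibitem{Kaa} J.~K. Kaasik, \emph{A note on attaining diameter two properties in Lipschitz-free spaces}, arXiv:2604.05569.

\bibitem{KMS} V. Kadets, M. Mart\'in and M. Soloviova, \emph{Norm-attaining Lipschitz functionals}, Banach J. Math. Anal. 10 (2016); arXiv:1601.07821.

\bibitem{MPS} F. Medwed, S. Paycha and A. Schmeding, \emph{Metric geometry of the signature group for $p$-variation rough paths}, arXiv:2609.10875.

\bibitem{Men} K. Menger, \emph{Untersuchungen \"uber allgemeine Metrik}, Math. Ann. 100 (1928), 75--163.

\bibitem{Vee} T. Veeorg, \emph{Characterizations of Daugavet- and delta-points in Lipschitz-free spaces}, arXiv:2111.14393.

\end{thebibliography}

\end{document}
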